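\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[scale=0.765]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Rcl}{R^{\mathrm{cl}}}
\newcommand{\Rtop}{R^{\mathrm{top}}}
\newcommand{\cl}{\rightarrow_{\mathrm{cl}}}
\newcommand{\ntop}{\not\rightarrow_{\mathrm{top}}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\pos}{pos}

\title{The Growth of Closed Ramsey Numbers below $\omega^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the leading term of the closed Ramsey number $\Rcl(\omega n+1,3)$ is $\omega^4\cdot 2^{\Theta(n)}$. The best previous lower bound for its coefficient was $n-2$. For every $k$ we identify the leading exponent of $\Rcl(\omega n+1,k)$, for large $n$, with the solution of a finite colouring problem, and we show that it is exponential in $k$. A second finite problem, on oriented graphs, decides whether the leading coefficient is exponential in $n$ or at most quasi-polynomial. The same results hold for topological Ramsey numbers.

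{\bfseries Mathematics Subject Classification:} 03E02, 03E10, 05C55, 05D10.
\end{abstract}

\section{Introduction}

Many partition relations between countable ordinals are finite problems in disguise. Here we look for the finite problems that arise when the homogeneous set has to contain its limit points.

\begin{notation}
Pairs are coloured red and blue, and we regard the blue pairs as the edges of a graph. We write $\gamma\cl(\alpha,k)$ if every colouring of $[\gamma]^2$ has a blue set of size $k$ or a red set of order type $\alpha$ which is closed in its supremum. The \emph{closed Ramsey number} $\Rcl(\alpha,k)$ is the least such $\gamma$. Asking only for a red subspace homeomorphic to $\alpha$ gives $\rightarrow_{\mathrm{top}}$ and $\Rtop(\alpha,k)$. Asking only for a red set of order type $\alpha$ gives the classical number $R(\alpha,k)$. Clearly $\Rtop(\alpha,k)\leqslant\Rcl(\alpha,k)$.

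Finite Ramsey numbers are written $r(n_1,\dots,n_j)$, and logarithms are to base $2$. The leading term, exponent and coefficient of an ordinal refer to its Cantor normal form. Throughout, $k\geqslant3$.
\end{notation}

Erd\H{o}s and Rado \cite{ER} expressed $R(\omega n,k)$ through a Ramsey number of finite digraphs. Weinert \cite{W} did the same for $R(\omega^2n,k)$. He used Ramsey's theorem to make the colour of a pair depend only on how its coordinates interleave, and he recorded the outcome in a digraph with three kinds of arcs. Blue cliques then correspond to sets all of whose triples are ``agreeable''. In both cases the coefficient is polynomial in $n$ when $k=3$; see \cite{IRW,W}.

Topological partition relations for countable spaces go back to Baumgartner \cite{B}. Caicedo and Hilton \cite{CH} began the computation of $\Rcl$ and $\Rtop$. They proved $\Rcl(\omega^2,k)\leqslant\omega^\omega$ and gave upper bounds for the ordinals below $\omega^2$, such as $\Rcl(\omega2+1,3)\leqslant\omega^8\cdot7+1$. Mermelstein \cite{M1,M2} found $\Rcl(\omega2,3)$ and $\Rcl(\omega^2,3)$, and Kaya and Sa\u{g}lam \cite{KS} estimated $\Rcl(\omega+n,3)$. The work closest to ours is the following recent theorem.

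\begin{theorem}[Duman, G\"on\"ul, Kaya, Saxena and Tamer \cite{DGKST}]
For $n\geqslant3$ we have $\omega^4(n-2)+1<\Rcl(\omega n+1,3)<\omega^5$.
\end{theorem}

This fixes the exponent for triangles. It leaves open how fast the coefficient grows, and what happens for larger cliques. In contrast to the classical numbers just mentioned, the coefficient turns out to be exponential.

\begin{theorem}\label{triangles}
Let $n\geqslant7$ and $s=\lceil n/6\rceil$. Then
\[
\omega^4\big(r(s,s)-1\big)+1<\Rtop(\omega n+1,3)\leqslant\Rcl(\omega n+1,3)\leqslant\omega^4\cdot27^n(3n+11)^{14}+1 .
\]
\end{theorem}

Since $r(s,s)>2^{s/2}$ for $s\geqslant3$ by \cite{E}, both numbers have leading term $\omega^4\cdot2^{\Theta(n)}$. In Definitions \ref{scheme} and \ref{orientable} we define a number $e(k)$ and a property of $k$ called orientability. Both are determined by a finite search.

\begin{theorem}\label{general}
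For every $k\geqslant3$ the following hold.
\begin{enumerate}
\item If $n>\binom{e(k)}2$, then $\Rtop(\omega n+1,k)$ and $\Rcl(\omega n+1,k)$ have leading exponent $e(k)$.
\item $\lfloor 3^{(k-1)/2}/4\rfloor\leqslant e(k)\leqslant(3^{k-1}-1)/2$.
\item If $k$ is orientable, both leading coefficients are $2^{\Theta(n)}$. Otherwise they are at most $2^{(\log n)^{O(1)}}$. The implied constants depend on $k$.
\end{enumerate}
\end{theorem}

An ordinal $\alpha$ with $\omega n<\alpha\leqslant\omega(n+1)$ lies between $\omega n+1$ and $\omega(n+1)+1$. So these growth rates apply to all large $\alpha<\omega^2$. We do not find exact values, and we do not know which $k\geqslant4$ are orientable.

The plan of the proof is Weinert's, with Cantor--Bendixson ranks as the vertices of the finite structure. The tree order on ordinals and the use of canonical colourings for closed copies come from \cite{CH,M1}.

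\section{Determining the exponent}

For $h\geqslant1$ let $T_h$ be the set of all sequences $x=\langle x_{h-1},\dots,x_a\rangle$ of natural numbers, where $0\leqslant a<h$. We call $x$ a \emph{node} of \emph{rank} $a$ and identify it with the ordinal
\[
\xi_x+\omega^a,\qquad\text{where }\xi_x=\omega^{h-1}x_{h-1}+\dots+\omega^ax_a .
\]
Thus $T_h=\omega^h\setminus\{0\}$. A node $y$ is \emph{below} $x$ if it properly extends $x$, or equivalently if $\xi_x<y<x$.

Suppose that neither of two distinct nodes $x,y$ is below the other, and let $m-1$ be the largest subscript at which they differ. We then say that they \emph{meet at} $m$. In this case $m$ exceeds both ranks, and $x<y$ if and only if $x_{m-1}<y_{m-1}$.

If $y$ has smaller rank than $x$, its \emph{position} is
\[
\pos(x,y)=\begin{cases}
-&\text{if }y\leqslant\xi_x,\\
0&\text{if }\xi_x<y<x,\\
+&\text{if }x<y.
\end{cases}
\]
Every node below $y$ has the same position with respect to $x$ as $y$ has. We order the positions by $-<0<+$.

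\begin{definition}\label{scheme}
A \emph{scheme} of height $h$ assigns a value $\tau(a,b,m)\in\{-,0,+\}$ to every triple $0\leqslant b<a<m\leqslant h$, in such a way that whether $\tau(a,b,m)=0$ does not depend on $m$. The pair $\{a,b\}$ is \emph{open} if its values are nonzero.

The graph $G_\tau$ on $T_h$ joins a node $x$ of rank $a$ to a node $y$ of rank $b<a$ if either
\begin{itemize}
\item $y$ is below $x$ and $\{a,b\}$ is not open, or
\item $x$ and $y$ meet at $m$ and $\pos(x,y)=\tau(a,b,m)$.
\end{itemize}
Nodes of equal rank are never joined. Let $e(k)$ be the largest height of a scheme whose graph is $K_k$-free.
\end{definition}

The maximum exists by Theorem \ref{eupper}, whose proof uses only this definition. Any $k$-clique of $G_\tau$ has a copy with all coordinates less than $k$, so computing $e(k)$ is a finite problem.

A scheme is \emph{uniform} if $\tau(a,b,m)=\tau(a,b)$ does not depend on $m$. For such schemes we have an analogue of Weinert's agreeable triples.

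\begin{definition}
Ranks $a>b>c$ form an \emph{agreeable} triple in a uniform scheme if one of the following holds:
\begin{itemize}
\item $\tau(a,b)=\tau(a,c)$;
\item $\tau(a,b)<\tau(a,c)$ and $\tau(b,c)=+$;
\item $\tau(a,b)>\tau(a,c)$ and $\tau(b,c)=-$.
\end{itemize}
\end{definition}

\begin{fact}\label{agree}
In a uniform scheme, a set of ranks is the set of ranks of a clique if and only if all its triples are agreeable.
\end{fact}

\begin{proof}
Let $x,y,z$ be a triangle with decreasing ranks. If $y$ and $z$ have different positions with respect to $x$, then $z$ is not below $y$, and these positions decide which of $y,z$ is larger. So the triple is agreeable.

For the converse we construct the clique, by induction, below any prescribed node of larger rank. Let $a$ be the largest rank, and split the other ranks $b$ into three classes according to $\tau(a,b)$. Take three nodes $x^-<x^0<x^+$ of rank $a$, and realise each class below the corresponding node. Agreeability says that the resulting cliques are completely joined to one another. They are also joined to $x^0$.
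\end{proof}

\begin{lemma}\label{labels}
Let $X\subseteq\omega^h$ contain no edge of $G_\tau$. For each non-isolated point $p$ of the space $X$, choose $y\in X$ below $p$, and label $p$ by the pair of ranks of $p$ and $y$. Then every label is an open pair, and distinct points have distinct labels.
\end{lemma}

\begin{proof}
Such a $y$ exists because $p$ is a limit of smaller points of $X$. The label is open because $p$ and $y$ are not joined.

Suppose that $p<p'$, with chosen points $y,y'$, have the same label $\{a,b\}$, where $a>b$. Then $p$ and $p'$ meet at some $m$. The pairs $(p,y')$ and $(p',y)$ also meet at $m$, and have positions $+$ and $-$ respectively. As $\tau(a,b,m)\neq0$, one of them is an edge, a contradiction.
\end{proof}

\subsection{Canonical colourings}

Fix $e,t\geqslant1$ and a colouring $\chi$ of the pairs from $\omega^et+1$. The nonzero ordinals in this set are the nodes $x\in T_{e+1}$ with $x_e<t$. We call $x_e$ the \emph{index} of $x$ and the other coordinates \emph{inner}. The nodes of index $i$ form the $i$th \emph{component}, whose \emph{root} is $\langle i\rangle$.

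Consider only nodes whose inner coordinates strictly increase in the order in which they are written. The \emph{shape} of an ordered pair of such nodes records their ranks, and all equalities and inequalities between their inner coordinates. The number of shapes depends only on $e$. Given the two indices and the shape, a pair is determined by the set of its inner coordinates.

Finitely many applications of Ramsey's theorem therefore give an infinite $H\subseteq\omega$ with the following property. Call a node \emph{good} if its inner coordinates increase and lie in $H$. Then the colour of a pair of good nodes with indices $i\leqslant j$ and shape $\sigma$ is a value $\chi_{ij}(\sigma)$ depending only on $i,j,\sigma$. The number of possible functions $\chi_{ij}$ is bounded by some $q\geqslant2$ depending only on $e$.

A finite set of good nodes is \emph{neat} if both of the following hold.
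\begin{itemize}
\item For any $x,y$ in the set, $x_r<y_{r'}$ whenever $e>r>r'$ and both are defined.
\item If $x<y$ in the set meet at $m$, then $x_r<y_r$ for all $r<m$ at which both are defined.
\end{itemize}
The shape of a neat pair is determined by the ranks and the order of its nodes, together with the value at which they meet or the fact that one is below the other.

\begin{fact}\label{neat}
Let $F\subseteq T_{e+1}$ be finite with $d$ distinct indices, and let $i_1<\dots<i_d<t$. Then $F$ has a neat copy with indices $i_1,\dots,i_d$. The copy preserves ranks, order, the relation of being below, and meets.
\end{fact}

\begin{proof}
Close $F$ under nonempty initial segments. Label the nodes of rank $e$, in increasing order, by $i_1,\dots,i_d$. List the nodes of rank $e-1$ in increasing order, then those of rank $e-2$, and so on. Label this list by increasing elements of $H$. Replace each node by the sequence of labels of its initial segments.
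\end{proof}

Let $p_1<\dots<p_n$ be a neat set of nodes of rank $a$, and let $b<a$. Cut the part of $H$ above their inner coordinates into consecutive blocks $u_0<u_1<\cdots$ of length $a-b$. Put
\begin{equation}\label{copy}
X=\{p_1,\dots,p_n\}\cup\{p_i\cat u_j : 1\leqslant i\leqslant n,\ j\equiv i \pmod n\}.
\end{equation}
For each $i$ the nodes $p_i\cat u_j$ increase and converge to $p_i$. So $X$ is closed and has order type $\omega n+1$. Every pair from $X$ with two different ranks is neat.

Call a set $J\subseteq t$ \emph{saturated} if the following holds. Whenever functions $f_{uv}\in\{\chi_{ij}: i,j\in J,\ i<j\}$ are prescribed for all $u<v<k$, there are $i_0<\dots<i_{k-1}<t$ with $\chi_{i_ui_v}=f_{uv}$ for all $u<v<k$.

\begin{lemma}\label{red}
Suppose that $\chi$ has no blue set of size $k$, and let $b<a\leqslant e$. Each of the following conditions gives a red closed set of type $\omega n+1$.
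\begin{enumerate}
\item There are a component and an $m$ with $a<m\leqslant e$ such that the neat pairs of ranks $a,b$ in this component are red whenever they have position $0$ or meet at $m$.
\item There is a saturated $J$ of size $n$ such that the neat pairs of ranks $a,b$ with indices in $J$ are red whenever they have position $0$ or have different indices.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a neat set $p_1<\dots<p_n$ of rank $a$. In case (1) take it in the given component, with all pairs meeting at $m$. In case (2) take one node for each index in $J$. Form $X$ as in (\ref{copy}). Its pairs of different ranks are red by assumption. We show that every other pair has the same colour as all pairs of some $k$-element set, and hence is red.

For two nodes below the same $p_i$, use $k$ nodes of the form $p_i\cat u_j$.

Now let $i<i'$, and take a neat set $p'_1<\dots<p'_k$ of rank $a$ as follows. In case (1) it lies in the given component and all its pairs meet at $m$. In case (2) its nodes lie in $k$ components any two of which carry the same function as the components of $p_i$ and $p_{i'}$. Such components exist by saturation.

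All pairs of this set have the colour of $\{p_i,p_{i'}\}$. Append to $p'_1,\dots,p'_k$ sufficiently late blocks of length $a-b$, in increasing or in decreasing order. All pairs of the resulting set have the colour of $\{p_i\cat u_j,p_{i'}\cat u_{j'}\}$, for $j<j'$ or for $j>j'$ respectively.
\end{proof}

\begin{theorem}\label{exponent}
Let $e=e(k)$. Then $\omega^e\ntop(\omega n+1,k)$ for all $n>\binom e2$. There is an integer $C$, depending only on $k$, such that $\omega^e\cdot C^n+1\cl(\omega n+1,k)$ for all $n\geqslant1$.
\end{theorem}

\begin{proof}
Take a scheme of height $e$ with $K_k$-free graph, and colour exactly its edges blue. By Lemma \ref{labels} a red subspace has at most $\binom e2$ non-isolated points, whereas $\omega n+1$ has $n$. This proves the first assertion.

For the second, let $N=\max(n,k)$ and $t\geqslant q\cdot q^{qN}$. Suppose that a colouring $\chi$ of $\omega^et+1$ has neither of the required sets. By the pigeonhole principle and the finite Ramsey theorem there is $J\subseteq t$ of size $N$ on which both $\chi_{ii}$ and $\chi_{ij}$, for $i<j$, are constant. Every subset of $J$ is saturated.

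Consider neat pairs with indices in $J$ and ranks $a>b$. Their colour depends only on the ranks, the position and the meet; the meet is $e+1$ exactly when the indices differ. If the pairs of position $0$ are blue, put $\tau(a,b,m)=0$ for all $m$. Otherwise Lemma \ref{red} shows that, for each $m$ with $a<m\leqslant e+1$, the pairs meeting at $m$ are blue for one of the positions $-$ and $+$. Let $\tau(a,b,m)$ be such a position.

This defines a scheme of height $e+1$, so $G_\tau$ contains a $k$-clique. By Fact \ref{neat} this clique has a neat copy with indices in $J$. The copy is blue, a contradiction.
\end{proof}

This proves part (1) of Theorem \ref{general}. We next recover the exponent found in \cite{DGKST}, with a scheme that will be used again.

\begin{theorem}\label{four}
$e(3)=4$.
\end{theorem}

\begin{proof}
The upper bound is a case of Theorem \ref{eupper}. For the lower bound use the uniform scheme
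\[
\begin{array}{c|cccccc}
(a,b)&(3,2)&(3,1)&(3,0)&(2,1)&(2,0)&(1,0)\\\hline
\tau(a,b)&-&0&+&-&0&0
\end{array}
\]
Each of its four triples $a>b>c$ has $\tau(a,b)<\tau(a,c)$ and $\tau(b,c)\neq+$. So no triple is agreeable, and $G_\tau$ is triangle-free by Fact \ref{agree}.
\end{proof}

\section{Orientability}

The last section shows that we cannot obstruct all pairs of ranks between every two components. But we need not obstruct the same pairs each time. What matters then is whether the obstructions used between different components can form a clique.

\begin{definition}\label{orientable}
A \emph{rooted scheme} of height $e$ is a scheme $\tau$ of height $e$ together with a set $Z\subseteq\{0,\dots,e-1\}$. Its graph is $G_\tau$ with one new vertex, the root. The root has rank $e$ and is joined to all nodes whose rank lies in $Z$. The \emph{open pairs} are those of $\tau$ and the pairs $\{e,b\}$ with $b<e$ and $b\notin Z$.

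The number $k$ is \emph{orientable} if there is a rooted scheme of height $e(k)$ whose graph is $K_k$-free and whose open pairs can be oriented without creating a transitive tournament on $k$ ranks.
\end{definition}

\begin{lemma}\label{construction}
Take a rooted scheme of height $e$ with $K_k$-free graph and $d$ open pairs. Suppose these are oriented with no transitive tournament on $k$ ranks. Partition the arcs into sets $M_1,\dots,M_\ell$, each the graph of an injective partial function.

If some $g\colon[t]^2\to\{1,\dots,\ell\}$ takes all $\ell$ values on every set of size $s$, then
\[
\omega^et+1\ntop(\omega n+1,k)\qquad\text{for all }n>d(s-1).
\]
\end{lemma}

\begin{proof}
Put a copy of the graph of the rooted scheme on each component. For $i<j$, join a node of rank $u$ and index $i$ to a node of rank $v$ and index $j$ exactly when $(u,v)\in M_{g(\{i,j\})}$. These edges are blue, and all other pairs are red.

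No component contains a $k$-clique. A node is joined to nodes of at most one rank in any other component, and nodes of equal rank are never joined. So a clique meeting several components has only one node in each of them. Its ranks, listed in order of index, form a transitive tournament. Hence there is no blue set of size $k$.

Let $X$ be red, and label its non-isolated points as in Lemma \ref{labels}. All labels are open pairs. Each label occurs at most once in a component, by that lemma and because a component has only one root.

Fix a label whose arc is $(u,v)\in M_c$. If it occurs in components $i<j$, then $X$ contains a node of rank $u$ and index $i$, and a node of rank $v$ and index $j$. Thus $g(\{i,j\})\neq c$. So the label occurs in at most $s-1$ components, and $X$ has at most $d(s-1)$ non-isolated points.
\end{proof}

\begin{theorem}\label{three}
The number $3$ is orientable. For $s\geqslant2$ and $n>6(s-1)$ we have
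\[
\omega^4\big(r(s,s)-1\big)+1\ntop(\omega n+1,3).
\]
\end{theorem}

\begin{proof}
Take the scheme from Theorem \ref{four} and $Z=\{3\}$. The neighbours of the root all have the same rank, so the graph is still triangle-free. The open pairs are
\[
\{3,2\},\ \{3,0\},\ \{2,1\},\ \{4,2\},\ \{4,1\},\ \{4,0\}.
\]
Orient and partition them as follows:
\[
M_1=\{(4,2),(2,1),(1,4),(3,0)\},\qquad M_2=\{(4,0),(2,3)\}.
\]
Both sets are injective partial functions. The only triangle of open pairs is $\{4,2,1\}$, and it is oriented cyclically. For $t=r(s,s)-1$ there is a two-colouring $g$ of $[t]^2$ with no monochromatic set of size $s$. Now apply Lemma \ref{construction} with $d=6$.
\end{proof}

This is the lower bound in Theorem \ref{triangles}. For general $k$ we need the following result.

\begin{theorem}[Erd\H{o}s and Hajnal \cite{EH}]\label{EH}
Let $P$ be a complete finite graph with edges coloured from a finite set $F$, where $|F|\geqslant2$. There is $c>0$ such that every $F$-colouring of a sufficiently large complete graph $K_t$ with no copy of $P$ has a set of at least $2^{c\sqrt{\log t}}$ vertices on which some colour is missing.
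\end{theorem}

The theorem also holds when the vertices are ordered and only order-preserving copies of $P$ are forbidden. This follows by the ordering argument of Ne\v{s}et\v{r}il and R\"odl \cite{NR}. Colour $K_M$ at random from $F$. It has $\Omega(M^2)$ edge-disjoint complete subgraphs on $|P|$ vertices. So a given ordering omits $P$ with probability $2^{-\Omega(M^2)}$. There are only $M!$ orderings, so for large $M$ some colouring $P'$ of $K_M$ contains $P$ in every ordering. Now apply Theorem \ref{EH} to $P'$.

\begin{theorem}\label{dichotomy}
Let $e=e(k)$. There are constants $c,C>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item If $k$ is orientable, then $\omega^e\lfloor2^{cn}\rfloor+1\ntop(\omega n+1,k)$.
\item If $k$ is not orientable, then $\omega^e\lceil2^{(\log n)^C}\rceil+1\cl(\omega n+1,k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Lemma \ref{construction} with $\ell=\binom{e+1}2$, putting at most one arc in each $M_i$, and with $s=\lceil n/\ell\rceil$. A random $g$ has the required property with positive probability as soon as
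\[
\ell\, t^s(1-1/\ell)^{\binom s2}<1 .
\]
This holds for $t=\lfloor2^{cn}\rfloor$ if $c$ is small and $n$ is large.

(2) Let $t=\lceil2^{(\log n)^C}\rceil$. Suppose that a colouring $\chi$ of $\omega^et+1$ has neither of the required sets. We show that $k$ is orientable.

Start with a set of at least $t/q$ indices on which $\chi_{ii}$ is constant, and colour its pairs by $\chi_{ij}$. If the current set is not saturated, it omits an ordered pattern on $k$ points made from its own colours. The ordered form of Theorem \ref{EH} then gives a subset with fewer colours, and reduces the logarithm of the size from $L$ to no less than a constant times $\sqrt L$. A monochromatic set of size at least $k$ is saturated, so there are fewer than $q$ such steps. If $C$ is large enough, we finish with a saturated set of size at least $n$. Let $J$ be an $n$-element subset of it; this is saturated too.

Use Lemma \ref{red}(1) to define a scheme $\tau$ of height $e$ from the blue neat pairs in a component of $J$, as in the proof of Theorem \ref{exponent}. Let $Z$ be the set of ranks whose good nodes in that component are joined in blue to its root. By Fact \ref{neat} the graph of $(\tau,Z)$ is $K_k$-free.

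Let $\{a,b\}$ be open. The neat pairs of these ranks in position $0$ are red in every component of $J$. By Lemma \ref{red}(2) there is therefore a blue neat pair of these ranks with indices $i<j$ in $J$. Orient $\{a,b\}$ from the rank occurring at index $i$ to the rank occurring at index $j$, and attach the function $\chi_{ij}$ to this arc.

Suppose that the ranks $a_0,\dots,a_{k-1}$ form a transitive tournament in this order. By saturation there are $i_0<\dots<i_{k-1}$ such that $\chi_{i_ui_v}$ is the function attached to $(a_u,a_v)$ for all $u<v$. Take a neat set with one node of rank $a_u$ and index $i_u$ for each $u<k$. It is blue, a contradiction. So the orientation witnesses that $k$ is orientable.
\end{proof}

Together with Theorem \ref{exponent}, this proves part (3) of Theorem \ref{general}.

\section{Upper bounds}

\subsection{An upper bound for the exponent}

\begin{theorem}\label{eupper}
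The graph of every scheme of height at least $(3^{k-1}+1)/2$ contains a $k$-clique. Hence $e(k)\leqslant(3^{k-1}-1)/2$.
\end{theorem}

\begin{proof}
Fix a scheme of height $h$, and regard the empty sequence as a node of rank $h$ with all other nodes below it. We prove the following by induction on $j\geqslant1$. If $I$ is a set of at least $(3^{j-1}+1)/2$ ranks and $w$ has rank greater than $\max I$, then there is a $j$-clique below $w$ with ranks in $I$. The case $j=1$ is clear.

Let $j>1$ and $a=\max I$. Split the other ranks $b\in I$ according to $\tau(a,b,a+1)$. For some value $\varepsilon$ the corresponding class has size at least
\[
\lceil(3^{j-1}-1)/6\rceil=(3^{j-2}+1)/2 .
\]
Choose nodes $x^-<x^0<x^+$ of rank $a$ below $w$ that differ only in their last coordinate. By induction there is a $(j-1)$-clique below $x^\varepsilon$ with ranks in this class. All its nodes are joined to $x^0$.
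\end{proof}

\subsection{An upper bound for the coefficient}

For triangles we can make the constant in Theorem \ref{exponent} explicit.

\begin{theorem}\label{tupper}
If $n\geqslant3$ and $t\geqslant4\,r(n,n,n,3,3,3,3,3,3,3)$, then $\omega^4t+1\cl(\omega n+1,3)$.
\end{theorem}

\begin{proof}
Let $\chi$ have no blue triangle, and consider its good nodes, with $e=4$. By Lemma \ref{red}(1) we may assume that, for any two ranks less than $4$, every component contains a blue pair of good nodes of these ranks.

A root has no inner coordinates. So the colour between $\langle i\rangle$ and a good node of index $j$ and rank $b<4$ depends only on $i,j,b$. Say that $i$ \emph{hits} $b$ at $j$ if this colour is blue. Since there is no blue triangle, $i$ hits at most one rank at $j$. This includes the case $i=j$.

Pass to a set of at least $t/4$ indices for which there is a common set $B$ of three ranks less than $4$, none of which is hit by $i$ at $i$. For indices $i<j$ in this set, choose $b\in B$ which is hit neither by $i$ at $j$ nor by $j$ at $i$. Let $u<u'$ be blocks of $4-b$ elements of $H$. Give $\{i,j\}$ the first applicable colour in this list:
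\begin{itemize}
\item $*$, if $\{\langle i\rangle,\langle j\rangle\}$ is blue;
\item $(b,<)$, if $\{\langle i\rangle\cat u,\langle j\rangle\cat u'\}$ is blue;
\item $(b,>)$, if $\{\langle i\rangle\cat u',\langle j\rangle\cat u\}$ is blue;
\item $b$, otherwise.
\end{itemize}
A monochromatic triple in one of the seven colours of the first three kinds gives a blue triangle. For this take the three roots, or append to them three blocks in increasing or decreasing order. So there are $n$ indices all of whose pairs have the same colour $b\in B$.

Form $X$ as in (\ref{copy}) from their roots and this $b$. Two nodes of $X$ below the same root form a red pair, since all pairs of nodes of $X$ below that root have the same colour. The remaining pairs are red by the choice of $B$ and the definition of the colour $b$.
\end{proof}

The multinomial bound of Greenwood and Gleason \cite{GG} gives
\[
4\,r(n,n,n,3,3,3,3,3,3,3)\leqslant\frac{4\,(3n+11)!}{2^7\,((n-1)!)^3}\leqslant27^n(3n+11)^{14}.
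\]
This completes the proof of Theorem \ref{triangles}.

\section{A probabilistic lower bound}

It remains to bound $e(k)$ from below. We use the counting method of Erd\H{o}s \cite{E}.

\begin{theorem}
$e(k)\geqslant\lfloor3^{(k-1)/2}/4\rfloor$.
\end{theorem}

\begin{proof}
Let $h=\lfloor3^{(k-1)/2}/4\rfloor$; we may assume $h\geqslant1$. Choose a uniform scheme of height $h$ at random, with independent values uniformly distributed in $\{-,0,+\}$.

A $k$-clique consists of nodes of distinct ranks. Listed in increasing order, these nodes form an ordered rooted forest in postorder. The number of such forests is a Catalan number, which is less than $4^k$. There are at most $h^k$ ways to assign the ranks.

The forest and the ranks determine all $\binom k2$ positions, and the scheme agrees with these positions with probability $3^{-\binom k2}$. So the probability that $G_\tau$ has a $k$-clique is less than $(4h)^k3^{-\binom k2}\leqslant1$.
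\end{proof}

With Theorem \ref{eupper}, this proves part (2) of Theorem \ref{general}.

\section{A table}

The table compares our results with some known leading terms. The first two rows concern classical Ramsey numbers.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
Number & Leading term & Reference\\\hline\hline
$R(\omega n,3)$ & $\omega\cdot\Theta(n^2/\log n)$ & \cite{ER,IRW}\\\hline
$R(\omega^2n,3)$ & $\omega^2\cdot O(n^3)$ & \cite{W}\\\hline
$\Rcl(\omega+1,k)$ & $\omega^{k-1}$ & \cite{CH}\\\hline
$\Rcl(\omega2,3)$ & $\omega^3\cdot2$ & \cite{M1}\\\hline
$\Rcl(\omega n+1,3)$ & $\omega^4\cdot2^{\Theta(n)}$ & \cite{DGKST}, Theorem \ref{triangles}\\\hline
$\Rcl(\omega n+1,k)$, $n$ large & $\omega^{e(k)}\cdot2^{O_k(n)}$, with $e(k)=2^{\Theta(k)}$ & Theorem \ref{general}\\\hline
$\Rcl(\omega^2,3)$ & $\omega^6$ & \cite{M2}
\end{tabular}
\end{center}

\section{Problems, Questions \& Conjectures}

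Let $t(n)$ be the leading coefficient of $\Rcl(\omega n+1,3)$. Theorem \ref{triangles} shows that $t(n)^{1/n}$ is asymptotically between $2^{1/12}$ and $27$.

\begin{question}
Does $t(n)^{1/n}$ converge? Can its limiting behaviour be expressed through that of a classical Ramsey number?
\end{question}

We know of no $k$ for which the second alternative of Theorem \ref{dichotomy} occurs.

\begin{conjecture}
Every $k\geqslant3$ is orientable.
\end{conjecture}

The upper bound of Theorem \ref{eupper} is attained for $k=3$. The next case is a finite problem.

\begin{problem}
Determine $e(4)$, which is at most $13$, and decide whether $4$ is orientable.
\end{problem}

\end{document}
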